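\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\uc}{u_{\mathrm{cr}}}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\hD}{\widehat\Delta}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\title{Random Planar Maps at the Dual Critical Point\\ and their Conformal Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duplantier and Guitter showed that, at the dual critical point of block-weighted planar maps, the total size and the root block size behave like the total masses of the dual and ordinary Liouville measures. For quadrangulations weighted by their simple blocks, we prove convergence of the measures themselves. We glue the faces as unit squares and uniformize the whole surface, baby universes included. Its area measure converges to the \emph{atomic} Liouville measure of parameter $\gamma'=\sqrt6$, jointly with the convergence of the root block, as an embedded metric measure space, to the Liouville sphere of parameter $\gamma=\sqrt{8/3}$. We also find the limit seen from three uniform points of the map. The main step shows that inserting independent baby universes in a uniform quadrangulation does not change its macroscopic conformal structure. The recent conformal limit theorem for uniform maps is used as an input.
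\end{abstract}

\section{Introduction}

Fleurat and Salvy \cite{FS} found that random planar maps carrying a weight $u$ for each of their blocks undergo a phase transition. For quadrangulations cut into simple blocks it occurs at $\uc=9/5$. Below this value, a map with $n$ faces has one block of linear size, and above it the map is tree-like. At $\uc$ the large blocks have about $n^{2/3}$ faces. Seen from one of them, nearly all the area lies in outgrowths, or \emph{baby universes}, attached by bottlenecks of length two.

Such surfaces first arose in modified matrix models \cite{DDSW}, and Klebanov \cite{Kle} proposed to describe them by Liouville quantum gravity (LQG) with the \emph{dual} parameter $\gamma'=4/\gamma>2$. The dual measure was defined in \cite{DS,Dup,BJRV}, and on the sphere in \cite{DKRV}. It is a stable atomic measure whose intensity is the ordinary $\gamma$-LQG measure. Its atoms are expected to be the images of the baby universes under the Riemann mapping \cite{DG1}.

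Duplantier and Guitter \cite{DG2} computed the limit law at $\uc$ of the root block size given the total size, and conversely. They found exactly the laws predicted for the total masses of the two Liouville measures. This comparison does not say where the area sits on the surface. Neither do the results on the individual outgrowth sizes that follow from the theory of Gibbs partitions \cite{StuG}, or those on graph distances \cite{FS,Stu,Dist}. Conformally embedded maps are known to converge to \emph{ordinary} LQG in several cases: uniform triangulations under the Cardy embedding \cite{HS}, and, under Riemann uniformization, tree-weighted maps \cite{HY} and Fortuin--Kasteleyn maps \cite{OAI}. The last result covers uniform quadrangulations, which is the case $u=1$. We know of no earlier proof of convergence to the dual measure.

We give such a proof here. In its simplest form the result reads as follows. Take a block-weighted quadrangulation with $n$ faces at $u=\uc$, and let $\phi$ be its uniformization sending three uniform points to $0,1,\infty$. Then
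\begin{equation}\label{eq:intro}
\frac1n\,\phi_*\Area\ \Longrightarrow\ X_1\delta_0+X_2\delta_1+X_3\delta_\infty+X_0\sum_{i\ge1}P_i\,\delta_{z_i}.
\end{equation}
The $z_i$ are i.i.d.\ samples from the area measure of the unit $\sqrt{8/3}$-LQG sphere. The vector $(X_0,\dots,X_3)$ is Dirichlet$(\frac13,\frac13,\frac13,\frac13)$, the sequence $(P_i)$ is Poisson--Dirichlet$(\frac23,\frac13)$, and these three objects are independent. For the multiply rooted maps of \cite{DG2}, the limit is the dual Liouville measure itself, conditioned to have unit mass.

The difficulty is that the outgrowths are not pinched off. A positive fraction of the edges of a block carry one, each distorts the conformal structure around it, and their law at $\uc$ is not their law at $u=1$. We prove that these distortions have no macroscopic effect. The plan of extracting a quasiconformal limit and then removing its anisotropy by symmetry has precedents in \cite{IM,HY}. The use of the trivial germ of the field for this purpose comes from \cite{OAI}, and our variance argument is modeled on \cite{GMloc}.

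The proof relies on the main theorem of the preprint \cite{OAI}, restated below as Theorem~A. It treats pure gravity only. For the other universality classes of \cite{DG2} we obtain just the conditional statement of Remark~\ref{rem:alpha}.

\medskip
The paper is organized as follows. Section~\ref{sec:blocks} recalls the block decomposition and shows that the model at $\uc$ arises from the model at $u=1$ by independent insertions. Section~\ref{sec:LQG} defines the dual Liouville sphere and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:stab} proves that the conformal structure is stable under insertions, Theorem~\ref{thm:stab}. Section~\ref{sec:free} deduces the limit of the area measure when the total size is free, and Section~\ref{sec:fixed} conditions on the total size.

\section{Block-weighted quadrangulations at their dual critical point}
\label{sec:blocks}

\subsection{Blocks, outgrowths and partition functions}

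Our quadrangulations are planar, properly colored in black and white, and rooted at an edge. The size $|Q|$ is the number of faces, so that there are $2|Q|$ edges. Gluing unit squares makes $Q$ a Riemann sphere with an area measure. The diagonals cut each face into four \emph{triangles}, and the two triangles based on an edge $e$ form its \emph{diamond} $\Delta_e$.

An \emph{outgrowth} is either empty or the disk obtained by opening a quadrangulation along its root edge. To insert it in an edge $e$, slit $e$ and glue its boundary to the two lips, respecting colors and orientation. The \emph{cell} $\hD_e$ is the diamond together with the inserted outgrowth. Every quadrangulation can be written uniquely as $S[\omega]$, where the \emph{root block} $S$ has no multiple edges and an outgrowth $\omega_e$ is inserted in each of its edges. Iterating gives all the blocks, whose number we denote by $\mathfrak b$.

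We use the following enumerative facts \cite[Sections 2 and 3]{DG2}. Set
\[
\alpha=\tfrac32,\qquad a=\tfrac1\alpha=\tfrac23,\qquad D=3\cdot2^{-2/3},\qquad t_c=\tfrac4{27}.
\]
If $b_k$ counts the blocks of size $k\ge1$ and $\beta_k=b_kt_c^k$, then
\begin{equation}\label{eq:beta}
\sum_k\beta_k=\frac13,\qquad\sum_kk\beta_k=\frac49,\qquad
\beta_k\sim c_b\,k^{-1-\alpha},\quad c_b=\frac{2\sqrt3}{27\sqrt\pi}.
\end{equation}
For $u\le\uc$ let $M_u=1+u/3$ and $g_u=t_c/M_u^2$. Then $\Pi_u(\omega)=u^{\mathfrak b(\omega)}g_u^{|\omega|}/M_u$ is a probability on outgrowths, and the substitution relation describes it as follows.

\begin{quote}
An outgrowth is a sequence of i.i.d.\ \emph{lenses} placed side by side, whose number is geometric on $\{0,1,\dots\}$ with mean $u/3$. A lens is a block $S$, drawn with probability $3t_c^{|S|}$ and opened along its root edge, with independent $\Pi_u$-outgrowths in its other edges.
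\end{quote}
By \eqref{eq:beta}, a lens has on average $5/3$ such other edges. It follows that $|\omega|$ has mean $1$ under $\Pi_1$. For $\Pi:=\Pi_{\uc}$ we have instead
\begin{equation}\label{eq:w}
w_j:=\Pi(|\omega|=j)\sim c_w\,j^{-1-a},\qquad 2c_w=\frac{aD}{\Gamma(1-a)}.
\end{equation}

Let $P_k$ be the law of $Q=S[\omega]$ when $S$ is a uniform block of size $k$ and the $\omega_e$ are i.i.d.\ with law $\Pi$. For $p\ge2$, a \emph{$p$-rooted} map has $p-1$ further distinct marked edges in its root block. Weighting it by $\uc^{\mathfrak b-1}g_{\uc}^n$ gives the partition function
\begin{equation}\label{eq:Z}
Z_n^{(p)}=\sum_k\beta_k(2k-1)\cdots(2k-p+1)\,P_k(|Q|=n)\sim2^{p-1}c_b\,C_p\,n^{\theta_p-1},
\end{equation}
where $\theta_p=a(p-1)-1$ and $C_p=D^{1+\alpha-p}\,\Gamma(p-1-\alpha)/\Gamma(\theta_p)$.

\subsection{From uniform maps to the dual critical point}

Let $\lambda$ be a law on outgrowths. Give each edge of a quadrangulation $Q$ an independent \emph{mark}, made of a uniform variable in $[0,1]$ and an independent outgrowth with law $\lambda$. For each pair of adjacent vertices, select the edge joining them with the smallest uniform variable, and insert its outgrowth. Call the result $Q^\lambda$. Let $\deg\omega$ be the number of face corners of $\omega$ at its two boundary vertices.

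\begin{lem}\label{lem:sprinkle}
Let $\lambda=\frac56\delta_\emptyset+\frac16\Pi(\,\cdot\mid\omega\ne\emptyset)$. If $S$ is a block and $Q^1=S[\omega^1]$ with i.i.d.\ $\Pi_1$-outgrowths, then $(Q^1)^\lambda=S[\omega]$ with i.i.d.\ $\Pi$-outgrowths. The law $\lambda$ is invariant under exchange of the colors, and $\deg\omega$ is $\lambda$-integrable.
\end{lem}

\begin{proof}
Two adjacent vertices of $Q^1$ are the ends of an edge of $S$, or of a non-root edge of the block of a lens. The edges joining them are those which bound or separate the lenses inserted there. So each sequence of lenses, possibly empty, receives one independent $\lambda$-outgrowth, at a position independent of the contents of the lenses. Its new length has generating function
\[
\frac3{4-x}\left(\frac56+\frac16\,\frac{5x}{8-3x}\right)=\frac5{8-3x},
\]
which is the geometric law of mean $3/5=\uc/3$. The blocks of old and new lenses have the same law. By induction, the modified outgrowth has law $\Pi$ down to any given depth, and hence has law $\Pi$.

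Color invariance is clear. Under $\Pi$, the lenses incident to a given boundary vertex form a branching process. Its mean offspring is strictly less than $\frac35\cdot\frac53=1$, since with positive probability some non-root edge of a block avoids that vertex. A lens with block $S$ contributes at most $2|S|$ corners there, and $|S|$ is integrable. Hence so is $\deg\omega$.
\end{proof}

\section{Liouville quantum duality on the sphere}
\label{sec:LQG}

\subsection{The Liouville sphere}

Let $\gamma=\sqrt{8/3}$, so that $\alpha=4/\gamma^2$. Let $h$ be the field of the unit-area $\gamma$-LQG sphere, embedded in $\Ch$ by sending three independent area-distributed points to $0,1,\infty$ \cite{DMS,DKRV,AHS}. Its area measure $\mu_h$ is diffuse with full support. Its metric $\dd_h$ \cite{GM} is a geodesic metric inducing the usual topology, and we write $G_h\subset\Ch^2\times\mathbb R_+$ for the graph of $\dd_h$. Diameters in $\Ch$ are spherical. Measures converge weakly, and compact sets in the Hausdorff sense.

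\begin{thmA}[{\cite[Theorem 1.1]{OAI}}, case $q=1$]
Let $Q_n$ be a uniform quadrangulation of size $n$, with graph distance $d$. Let $\phi_n$ be its uniformization sending three independent uniform points to $0,1,\infty$, and let
\[
G_n=\big\{\big(\phi_n(v),\phi_n(v'),(9/8n)^{1/4}d(v,v')\big):v,v'\text{ vertices of }Q_n\big\}.
\]
Then $\big(n^{-1}(\phi_n)_*\Area,\,G_n\big)\Rightarrow(\mu_h,G_h)$, and $\max_e\diam\phi_n(\Delta_e)\to0$ in probability.
\end{thmA}

In \cite{OAI} this is stated for the uniform map with $n$ edges, built from equilateral flag triangles. Under Tutte's bijection the flags are our triangles. Mapping each flag conformally onto its triangle, corner to corner, extends by reflection to a conformal isomorphism of the two surfaces. Since the triangles become small, it does not matter how area is spread within each of them. The graph distances of the map and of the quadrangulation differ uniformly by $o(n^{1/4})$ in probability \cite{Leh}. The scale $n^{1/4}$ comes from \cite{LG13,Mie}, and the factor $9/8$ fixes our normalization of $\dd_h$.

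\subsection{The dual Liouville sphere}

Given $h$ and $A>0$, let $\mu'=\sum_ix_i\delta_{z_i}$, where $(z_i,x_i)$ is a Poisson process of intensity
\begin{equation}\label{eq:Poisson}
A\,\mu_h(dz)\;2c_w\,x^{-1-a}dx .
\end{equation}
This is the dual measure of \cite[Section 7.3]{DG2}, with $\gamma'=\sqrt6$ and strength $D$, built on the Liouville measure $A\mu_h$. Its total mass $T$ has Laplace transform $\exp(-DAs^a)$. Its density is $y^{-1}\mathcal S_a(DAy^{-a})$, where $\mathcal S_a$ is the Wright function of \cite[Appendix A]{DG2}.

Let $\mathbf M_p$ be the infinite measure on triples $(A,h,\mu')$ under which $A$ has the Liouville weight $A^{p-2-\alpha}dA$ of a sphere with $p$ punctures, independently of $h$. The moment formula for $\mathcal S_a$ shows that $T$ is then distributed as $C_p\,y^{\theta_p-1}dy$. By scaling, the conditional law of $(A/T^a,h,\mu'/T)$ given $T$ does not depend on $T$. We call it the \emph{unit dual sphere} $\mathbf P_p$.

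Under $\mathbf P_p$, the variable $A$ has density $C_p^{-1}x^{p-2-\alpha}\mathcal S_a(Dx)$. The masses of $\mu'$ are the normalized jumps of a stable subordinator tilted by the power $-\theta_p$ of their sum, so they are Poisson--Dirichlet$(a,\theta_p)$ \cite{PY}. They are independent of $h$ and of their positions, which are i.i.d.\ with law $\mu_h$.

\subsection{The conformal limit}

Consider a quadrangulation $Q=S[\omega]$ with $|S|=k$ and a uniformization $\phi$. We identify each edge $e$ of $S$ with the barycenter of its left triangle, and set
\[
m=\frac1{2k}\sum_{e\in S}\delta_{\phi(e)},\qquad
G=\big\{\big(\phi(v),\phi(v'),(3/8k)^{1/4}d(v,v')\big):v,v'\text{ vertices of }S\big\}.
\]
The \emph{mesh} is $\max_{e\in S}\diam\phi(\hD_e)$.

\begin{thm}\label{thm:main}
Let $u=\uc$ and $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item Fix $p\ge2$ and draw a $p$-rooted quadrangulation of size $n$ with probability proportional to $u^{\mathfrak b}$. If $p=2$, mark also a third edge chosen uniformly in the root block $S$. Let $\phi$ send the first three marked edges to $0,1,\infty$. Then
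\[
\big(k/n^{2/3},\ m,\ G,\ n^{-1}\phi_*\Area\big)\ \Longrightarrow\ (A,\ \mu_h,\ G_h,\ \mu')\quad\text{under }\mathbf P_p .
\]
\item Draw a quadrangulation of size $n$ with probability proportional to $u^{\mathfrak b}$, and let $\phi$ send three independent uniform points to $0,1,\infty$. With probability tending to one, a unique block $S$ has these points in the outgrowths of three distinct edges. For this block the same quadruple converges in law to
\[
\big(X_0^{2/3}A,\ \mu_h,\ G_h,\ X_0\mu'+X_1\delta_0+X_2\delta_1+X_3\delta_\infty\big),
\]
where $(A,h,\mu')$ has law $\mathbf P_3$ and $(X_0,\dots,X_3)$ is an independent Dirichlet$(\frac13,\frac13,\frac13,\frac13)$ vector.
\end{enumerate}
In both cases the mesh tends to $0$ in probability.
\end{thm}

Part (ii) contains \eqref{eq:intro}. For $p=2$, the limit law of the first coordinate in (i) is the root block size distribution of \cite[Section 3.2]{DG2}. The first three coordinates together give the metric space behind the block distance profile of \cite[Section 5]{DG2}.

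\section{Stability of the conformal structure}
\label{sec:stab}

\begin{thm}\label{thm:stab}
Let $\lambda$ be a law on outgrowths, invariant under exchange of the colors, for which $\deg\omega$ is integrable. Take $Q_n$ and $\phi_n$ as in Theorem~A, and let $\phi_n^\lambda$ be the uniformization of $Q_n^\lambda$ normalized at the same three points. Then
\[
\max_{e\in Q_n}\ \diam\big(\phi_n(\Delta_e)\cup\phi_n^\lambda(\hD_e)\big)\longrightarrow0\quad\text{in probability.}
\]
\end{thm}

For each $e$, choose a homeomorphism $\Delta_e\to\hD_e$ that fixes the boundary and any marked point. These combine into a homeomorphism $Q_n\to Q_n^\lambda$. Read in the coordinates $\phi_n$ and $\phi_n^\lambda$, it becomes a homeomorphism $f_n$ of $\Ch$ fixing $0,1,\infty$. We must show that $f_n$ tends uniformly to the identity.

\subsection{Quasiconformal limits}

Write $\mathcal E$ for the Dirichlet energy, which is conformally invariant. For disjoint compact sets $E,F$, let $\capa(E,F)$ be the infimum of the energies of continuous functions equal to $1$ on $E$ and $0$ on $F$.

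\begin{lem}\label{lem:energy}
There is a universal constant $C$ with the following property. Suppose that outgrowths $\omega_e$ are inserted in the edges of a quadrangulation $Q$. Every continuous function $v$ of finite energy on $Q$ has a continuous extension $\tilde v$ to the outgrowths such that $\tilde v(\hD_e)\subset v(\Delta_e)$ and
\[
\mathcal E(\tilde v)\le\sum_e(1+C\deg\omega_e)\,\mathcal E_{\Delta_e}(v).
\]
\end{lem}

\begin{proof}
Let $\Theta$ be one of the two triangles of $\Delta_e$, and $\bar v$ the mean of $v$ on $\Theta$. Each triangle of $\omega_e$ has a black vertex, a white vertex and a face center. The isometries onto $\Theta$ respecting these types combine into a continuous folding map $F:\omega_e\to\Theta$, which is the identity on both lips. Let $\chi$ be affine on each triangle, equal to $1$ at the two boundary vertices and to $0$ at all other vertices and at the centers. On $\omega_e$ set $\tilde v=\bar v+\chi\,(v\circ F-\bar v)$.

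This agrees with $v$ on the lips and takes its values in $v(\Theta)$. It is constant outside at most $2\deg\omega_e$ triangles. On each of these, the Poincar\'e inequality bounds its energy by a constant times $\mathcal E_\Theta(v)$.
\end{proof}

\begin{lem}\label{lem:qc}
The sequence $(f_n)$ is tight for uniform convergence. Every subsequential limit $f$ is almost surely quasiconformal.
\end{lem}

\begin{proof}
Let $K_e=1+C\deg\omega_e$, where $\omega_e$ is the outgrowth in the mark of $e$, whether inserted or not. These variables are i.i.d., independent of $(Q_n,\phi_n)$, and have a finite mean $K$. The sets $\phi_n(\Delta_e)$ become uniformly small. By the weak law of large numbers for weighted sums, the measure with density $\sum_eK_e\one_{\phi_n(\Delta_e)}$ on $\Ch$ converges weakly in probability to $K$ times spherical area.

Apply Lemma~\ref{lem:energy} to $v\circ\phi_n$, where $v$ is smooth, equal to $1$ near $E$ and to $0$ near $F$. For large $n$, the extension equals $1$ on $f_n(E)$ and $0$ on $f_n(F)$. Therefore
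\begin{equation}\label{eq:cap}
\capa\big(f_n(E),f_n(F)\big)\le K\capa(E,F)+o(1)\quad\text{in probability.}
\end{equation}

Recall that the capacity of two continua is bounded below by a positive decreasing function of $\mathrm{dist}(E,F)/\min(\diam E,\diam F)$, which tends to infinity at $0$. Let $E$ be a very small disk, and $F$ the complement of a concentric disk of fixed small radius. Then $\capa(E,F)$ is small, while $f_n(F)$ contains two of the points $0,1,\infty$. By \eqref{eq:cap}, $f_n(E)$ has small diameter. A finite covering gives tightness.

Suppose that a fiber of a limit $f$ has more than one point. It is not the whole sphere, so its boundary has at least two points. Choose disjoint closed disks $E,F$, from a countable basis, containing them in their interiors. The continua $f(E)$ and $f(F)$ are nondegenerate and intersect. The left side of \eqref{eq:cap} thus tends to infinity, a contradiction. So $f$ is a homeomorphism. Since the capacity of a ring is continuous under uniform convergence, $f$ multiplies capacities of rings by at most $K$. This is the ring definition of quasiconformality \cite[Chapter I]{LV}.
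\end{proof}

It remains to prove that the Beltrami coefficient $\nu=\bar\partial f/\partial f$ vanishes.

\subsection{Encoding by the Brownian snake}

Point $Q_n$ at a uniform vertex and encode it by a labeled tree through the Cori--Vauquelin--Schaeffer bijection. The tree is uniform, with i.i.d.\ label increments in $\{-1,0,1\}$. Each edge of $Q_n$ is the arc from a corner of the tree to its \emph{successor}, the next corner with a smaller label (or to the pointed vertex if there is none). We thus index edges and their marks by the contour times $i/2n$. By color invariance, we may orient each insertion by the direction of its arc instead of by the colors.

Let $\eta_n(t)$ be the image under $\phi_n$ of the vertex visited at time $t$. The rescaled contour function, label function and distances between visited vertices converge jointly and uniformly \cite{LG13,Mie}. The limits are the Brownian snake $(\ee,Z)$ and the pseudo-metric of the Brownian sphere. With Theorem~A, this makes $\eta_n$ tight. Fix a subsequence along which all these objects converge jointly with $f_n$ and with the times of the three marked points. The limit curve $\eta:[0,1]\to\Ch$ identifies the Brownian sphere isometrically with $(\Ch,\dd_h)$, and maps Lebesgue measure to $\mu_h$.

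Let $t_*$ be the time at which $Z$ is minimal, and $x_*=\eta(t_*)$. A point is \emph{simple} if it has only one preimage under $\eta$. We use the following known facts.
\begin{enumerate}[label=(\alph*)]
\item Two times have the same image if and only if they are identified in the tree coded by $\ee$ or in the tree coded by $Z$. No time in $(0,1)$ is identified with other times in both trees. The point $x_*$ and $\mu_h$-almost every point are simple \cite{LG07,LGP}.
\item We have $\dd_h(x_*,\eta(t))=Z_t-Z_{t_*}$, and the geodesics to $x_*$ are the images of the branches of the $Z$-tree \cite{LG10}. So a simple point has a unique geodesic to $x_*$. From a non-simple point other than $\eta(0)$ start two geodesics that are initially disjoint: either two geodesics to $x_*$, or the two halves of one passing through it.
\item The curve $\eta$ is the contour of the planar tree of geodesics. That is, up to one global sign, it visits any three simple points in the cyclic order of the legs of the tripod joining them in this tree \cite{LGP,LG10,AJKM}.
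\item The Brownian sphere determines its LQG embedding up to M\"obius maps and reflection \cite{MS}, \cite[Corollary 1.4]{GM}.
\item On a disk $U$ whose closure avoids $0,1,\infty$, the law of $h|_U$ is absolutely continuous with respect to that of a Gaussian free field (see \cite{AHS}, and \cite{OAI2} for a version keeping the additive constant). The germ $\sigma$-field of the free field at a point is trivial. The field $h|_U$ determines $\mu_h$ and the internal metric on $U$ \cite{GM}.
\item For fixed $z$, almost surely every open neighborhood $V$ of $z$ contains an open neighborhood $V'$ and a point $\zeta\notin V'$ such that every geodesic from $V'$ to $\Ch\setminus V$ passes through $\zeta$ before leaving $V$. This is the confluence theorem of \cite{GPS}, which is local and transfers to $h$ by (e).
\end{enumerate}
By (b) and (f), Lebesgue-almost every point is simple.

When the sign in (c) is negative, we replace the limiting configuration by its complex conjugate. This does not affect whether $\nu=0$. It preserves (e) and (f), because the law of $h$ is invariant under conjugation. By (d), the curve $\eta$ is now measurable with respect to the $\sigma$-field $\mathcal G$ generated by the snake and the three marked times.

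\subsection{The Beltrami coefficient is a local function of the snake}

Let $I=[s,s+\ell]\subset(0,1)$, where $\ell$ is a negative power of $2$. Write $W_I$ for the increments of $(\ee,Z)$ on $I$. Both $W_I$ and $\eta|_I$ are regarded as paths indexed by $[0,\ell]$. The \emph{discrete data} on $I$ are the contour increments, the label increments and the marks of the $\lfloor2n\ell\rfloor$ steps following time $s$.

Each face of $Q_n$ corresponds to a tree edge. Its four sides are arcs issued from the corners adjacent to that edge, or from their successors. Keep the faces whose tree edge is traversed twice during $I$ and whose four arcs start and, later, end during $I$. Glue them along their common arcs, and perform the insertions, comparing only the parallel edges that are present. The resulting piece of surface is a function of the discrete data.

For finite unions $J\subset J'$ of dyadic subintervals of $I$, let $Y_I^n(J,J')\in[0,\infty]$ be the least energy of a function on this piece that equals $1$ on the cells indexed in $J$ and $0$ on those indexed outside $J'$. The family $Y_I^n$ takes values in the compact space $[0,\infty]^{\mathbb N}$. Along a further subsequence it converges, jointly with everything else, to some $Y_I$.

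\begin{lem}\label{lem:read}
There is a Borel map $\Phi$, depending only on $\ell$, such that $\nu\,\one_{\Int\eta(I)}=\Phi(\eta|_I,Y_I)$ almost surely on $\{t_*\notin I\}$. Its values are functions bounded by $1$ and supported in $\Int\eta(I)$.
\end{lem}

\begin{proof}
Since almost every time has a simple image, no time outside $I$ is mapped into $\Int\eta(I)$. So for large $n$, all corners of the vertices embedded near a given compact subset of $\Int\eta(I)$ are visited during $I$. As $t_*\notin I$, no arc between two of them goes around the complement of $I$. Hence the piece coincides with $Q_n^\lambda$ over that compact set.

Let $E\subset E'$ be concentric closed ellipses in $\Int\eta(I)$, with $E\subset\Int E'$. Let $J_j$ and $J_j'$ be the unions of the dyadic subintervals of generation $j$ whose images meet $E$ and $E'$ respectively. For large $j$ and then large $n$, the diamonds indexed in $J_j$ cover a slightly smaller ellipse than $E$ and lie in a slightly larger one. The same holds for $E'$. Monotonicity and continuity of ring capacities give
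\[
\lim_{j\to\infty}Y_I(J_j,J_j')=\capa\big(f(E),f(\Ch\setminus\Int E')\big).
\]

Now take $E=z+rE_\tau$ and $E'=z+2rE_\tau$, where $E_\tau=\{w:|w+\tau\bar w|\le1\}$ and $|\tau|<1$. At almost every $z$, the map $f$ has an invertible differential, proportional to $w\mapsto w+\nu(z)\bar w$. As $r\to0$, the capacity above tends to that of a ring between two homothetic ellipses of ratio $2$. By Carleman's inequality, this limit is minimal exactly when these ellipses are circles, that is, when $\tau=\nu(z)$. It is continuous in $\tau$, so rational $\tau$ suffice. This is a Borel formula for $\nu(z)$, which we complete by $0$ where it is undefined.
\end{proof}

Define a \emph{reference law} for the discrete data by letting the contour be a simple random walk, with i.i.d.\ label increments on the edges it explores and i.i.d.\ marks. It does not depend on $s$. Refine the subsequence so that, for every $\ell$, the pair formed by the rescaled increments and $Y^n$ converges under this law. Let $\kappa_\ell(W,dy)$ be the conditional law of $Y$ given $W$ in the limit.

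\begin{lem}\label{lem:kernel}
The conditional law of $Y_I$ given $\mathcal G$ is $\kappa_\ell(W_I,\cdot)$. On the event $\eta(I)\cap\eta(I')=\emptyset$, the variables $Y_I$ and $Y_{I'}$ are conditionally independent given $\mathcal G$.
\end{lem}

\begin{proof}
We treat two disjoint intervals; the first claim follows by omitting $I'$. Let $\mathcal A$ be the event that the minimum of $\ee$ between $I$ and $I'$ is less than $\max(\min_I\ee,\min_{I'}\ee)$. This is an open condition. It says that the two intervals explore disjoint parts of the tree, so it is implied by $\eta(I)\cap\eta(I')=\emptyset$.

On the discrete analogue of $\mathcal A$, the data on $I$ and $I'$ are independent given the contour. Each has its reference conditional law given its own contour increments. By the local limit theorem for the simple random walk, the contour increments on $I$ and $I'$ have a density, relative to two independent walks, that converges locally uniformly to a continuous function of the rescaled paths. The same holds for the conditional expectation of a bounded continuous function of the whole contour given these increments. We may therefore pass to the limit: given $\ee$, on $\mathcal A$, the pairs $(W_I,Y_I)$ and $(W_{I'},Y_{I'})$ are independent and have their reference conditional laws.

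It remains to reveal the other labels. The label at a given time is a sum along an ancestral line. The edges of this line explored during $I$ form a segment, whose contribution is a label increment within $I$ between two points determined by the contour. The same holds for $I'$. The remaining edges contribute i.i.d.\ terms, independent of the data on $I$ and $I'$ given the contour. For finitely many times, their sums converge conditionally to a Gaussian vector whose covariance depends only on $\ee$. So the law of $Z$ given $(\ee,W_I,W_{I'},Y_I,Y_{I'})$ does not involve $Y_I$ or $Y_{I'}$. Finally, the three marked times are independent of all these variables.
\end{proof}

\begin{prop}\label{prop:snake}
There are Borel maps $\Psi_\ell$ such that, almost surely, for every $\ell$ and almost every $s$ with $t_*\notin I=[s,s+\ell]\subset(0,1)$,
\begin{equation}\label{eq:local}
\nu\,\one_{\Int\eta(I)}=\Psi_\ell(\eta|_I,W_I).
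\end{equation}
\end{prop}

\begin{proof}
Let $\psi$ be continuous on $\Ch$, and integrate against spherical area. Cut $[0,1]$ into dyadic intervals of length $\ell$, and discard those containing $0$, $1$ or $t_*$. Almost every point is simple, so it lies in $\Int\eta(I)$ for exactly one interval of the subdivision. By Lemma~\ref{lem:read},
\[
\int\psi\nu=\sum_I\int\psi\,\Phi(\eta|_I,Y_I)+o(1)\qquad(\ell\to0).
\]
By Lemma~\ref{lem:kernel}, only pairs of intervals with intersecting images contribute to the conditional variance of this sum given $\mathcal G$. That variance is thus at most $\|\psi\|_\infty^2$ times the measure of
\[
\{(z,z'):\mathrm{dist}(z,z')\le2\max_I\diam\eta(I)\},
\]
which tends to $0$. So $\nu$ is $\mathcal G$-measurable.

Taking conditional expectations in Lemma~\ref{lem:read} now gives \eqref{eq:local} for each fixed $s$, with $\Psi_\ell(\eta,W)=\int\Phi(\eta,y)\,\kappa_\ell(W,dy)$. The further subsequence needed for a given $s$ changes neither $\kappa_\ell$ nor the law of $(\eta,\ee,Z,\nu)$. Fubini's theorem concludes.
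\end{proof}

\subsection{The Beltrami coefficient vanishes}

\begin{prop}\label{prop:field}
If $U$ is a disk whose closure avoids $0,1,\infty$, then $\nu|_U$ is almost surely a function of $h|_U$.
\end{prop}

\begin{proof}
Take two copies of the limiting configuration, conditionally independent given a common $h|_U$, and write the second with tildes. It suffices to show that $\nu=\tilde\nu$ near almost every $z\in U$. We may assume that $z$ satisfies (f) and that it is simple in both copies, say $z=\eta(t)=\tilde\eta(\tilde t)$, with $t\ne t_*$ and $\tilde t\ne\tilde t_*$.

Choose a small neighborhood $V$ of $z$ that avoids $x_*$ and $\tilde x_*$. By (e), the two copies have the same measure, distances and geodesics in $V$. Apply (f) to $V$ to obtain $(V',\zeta)$, and then to $V'$ to obtain $(V'',\zeta')$. For $y\in V'$ we have
\begin{equation}\label{eq:Zlocal}
\dd_h(x_*,y)-\dd_h(x_*,z)=\dd_h(\zeta,y)-\dd_h(\zeta,z),
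\end{equation}
and the right side is the same in both copies.

\emph{The curves agree near $z$.} Let $x,y\in V''$ be simple in both copies. Their geodesics to $x_*$ pass through $\zeta'$ and later through $\zeta$. Up to $\zeta$ they coincide with their geodesics to $\tilde x_*$. So the tripods of $(x,y,x_*)$ and $(x,y,\tilde x_*)$ agree near their branch point. By (c), the two curves visit the common simple points near $z$ in the same order. These points have full $\mu_h$-measure, and both curves are parametrized by $\mu_h$. Hence $\eta(t+r)=\tilde\eta(\tilde t+r)$ for all small $r$.

\emph{The snakes agree near $t$ and $\tilde t$.} By (b) and \eqref{eq:Zlocal}, the increments of $Z$ and $\tilde Z$ agree. By (a), two nearby times are identified in the $\ee$-tree exactly when they have the same image and are not identified in the $Z$-tree. So these identifications agree as well.

They determine the tree distances. Indeed, let $N_\varepsilon(r,r')$ count the maximal subintervals of $[r,r']$ that are longer than $\varepsilon$ and have identified ends. By It\^o's excursion theory, for almost all $r<r'$,
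\[
\sqrt{\pi\varepsilon/2}\;N_\varepsilon(r,r')\longrightarrow\ee_r+\ee_{r'}-2\min_{[r,r']}\ee\qquad(\varepsilon\to0),
\]
and the right side is continuous. As $t$ is a leaf of the $\ee$-tree, it is interior to arbitrarily short intervals $[b,b']$ with identified ends. On such an interval, $\ee_r-\ee_b$ is the tree distance from $b$ to $r$. So the increments of $\ee$ and $\tilde\ee$ agree.

Finally, choose a short interval $I$ containing $t$ in its interior such that \eqref{eq:local} holds for $I$ in the first copy and for $I+\tilde t-t$ in the second. Then $\nu=\tilde\nu$ almost everywhere on $\Int\eta(I)$. This set contains $z$, because $z$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
For almost every $z$, the value $\nu(z)$ is almost surely the limit of the averages of $\nu$ on small disks centered at $z$. By Proposition~\ref{prop:field} it is measurable with respect to the germ of $h$ at $z$. By (e) it is almost surely constant. Thus $\nu$ is a deterministic function.

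Replacing the three marked points by three new uniform points preserves the discrete law. In the limit, this pulls back $\nu\,d\bar z/dz$ by the M\"obius map sending $0,1,\infty$ to three independent samples from $\mu_h$. Since $\mu_h$ has full support, $\nu\,d\bar z/dz$ is invariant under a dense set of M\"obius maps, and hence under all of them by continuity in $L^1_{\rm loc}$. Translations show that $\nu$ is constant, and rotations that it is $0$. So $f$ is conformal and fixes $0,1,\infty$. Every subsequential limit of $f_n$ is therefore the identity.
\end{proof}

\section{Distribution of the area at free total size}
\label{sec:free}

Fix $0<c_1<c_2$ and let $N\to\infty$. Draw $k\in[c_1N,c_2N]$ with probability proportional to $\beta_k$, and then $Q=S[\omega]$ under $P_k$. Let $\phi$ send three distinct uniform edges of $S$ to $0,1,\infty$. The root may be taken as the first of them, since $P_k$ is invariant under re-rooting in $S$.

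\begin{prop}\label{prop:free}
The mesh tends to $0$ in probability, and
\[
\big(k/N,\ m,\ G,\ N^{-\alpha}\phi_*\Area\big)\Longrightarrow(A,\mu_h,G_h,\mu'),
\]
where $A$ has density proportional to $A^{-1-\alpha}$ on $[c_1,c_2]$, $h$ is independent of $A$, and $\mu'$ is given by \eqref{eq:Poisson}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sprinkle} we may write $Q=(Q^1)^\lambda$, where $Q^1=S[\omega^1]$ has i.i.d.\ $\Pi_1$-outgrowths. The law of large numbers gives $|Q^1|/k\to3$.

\emph{Comparison with uniform maps.} Since $t_c=g_1M_1^2$, the probability of a given $Q^1$ is proportional to $g_1^{|Q^1|}$, restricted to maps whose root block size lies in $[c_1N,c_2N]$. Forget the root. Given its size $n$, the map $Q^1$ is then a uniform quadrangulation biased by
\[
\sum_{\text{blocks }B}\frac{|B|}n\,\one_{\{c_1N\le|B|\le c_2N\}}\le1 .
\]
In a uniform quadrangulation, the largest block has size $n/3+o(n)$ and all others have size $o(n)$, in probability \cite{GW,BFSS}. So this bias tends to $1/3$ when $n/N$ stays in a compact subset of $(3c_1,3c_2)$. The total weight of the maps of size $n$ is asymptotic to a constant times $n^{-5/2}$. Hence $Q^1$ is within total variation distance $o(1)$ of a mixture of uniform quadrangulations with $n\in[3c_1N,3c_2N]$.

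Theorems~A and~\ref{thm:stab} therefore apply to $Q^1$, and its limit $h$ is independent of the limit of $k/N$. Let $\phi^1$ be its uniformization, normalized for now at three uniform points.

\emph{The block fills the sphere.} The boundary of $\omega^1_e$ consists of two edges, so its image is small, uniformly in $e$. One of its two sides thus has a small image. The outer side contains the faces of $S$, which make up about a third of the area. As $\mu_h$ is diffuse, the small side is the outgrowth. Moreover $S$ is isometrically embedded in $Q^1$ and in $Q$, because outgrowths are attached at adjacent vertices. Since $|Q^1|\sim3k$, the set $G$ computed with $\phi^1$ converges to $G_h$.

Let $y_e=y(\omega_e^1)$ be any integrable weight, with mean $\bar y$. We claim that
\begin{equation}\label{eq:LLN}
\frac1{2k}\sum_{e\in S}(y_e-\bar y)\,\delta_{\phi^1(e)}\longrightarrow0\quad\text{weakly in probability.}
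\end{equation}
We follow an idea of \cite{ABW}. By a rule depending only on $S$, split its edges into the least possible number of sets of graph diameter at most $\varepsilon k^{1/4}$. This number is tight, by the convergence of $G$. The weights are independent of $S$, so the centered sum over each set is $o(k)$ in probability. The images of the sets are small when $\varepsilon$ is small, and \eqref{eq:LLN} follows.

With $y_e=|\omega_e^1|+\frac12$, the area of the cell, \eqref{eq:LLN} shows that $m$ has the same limit $\mu_h$ as the normalized area of $Q^1$. Three uniform edges of $S$ are thus asymptotically three samples from $\mu_h$. We may normalize at them instead, without changing the limit law. Theorem~\ref{thm:stab} then transfers the statements about the mesh, $m$ and $G$ from $\phi^1$ to $\phi$.

\emph{The atoms.} The area of $Q^1$ is $O(N)=o(N^\alpha)$, so only the inserted outgrowths contribute to the limit. Given $Q^1$, the insertion sites and $\phi^1$, their sizes are i.i.d., and by \eqref{eq:w} their tail is asymptotic to a multiple of $x^{-a}$. Apply \eqref{eq:LLN} with $y_e\le2|\omega^1_e|+1$ the number of sites in the cell of $e$. The counting measure of the sites, divided by $N$, then converges to a constant times $A\mu_h$.

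By Theorem~\ref{thm:stab}, each inserted outgrowth is mapped by $\phi$ to within $o(1)$ of the $\phi^1$-image of its site. As $a<1$, the Poisson limit theorem for heavy-tailed sums shows that $N^{-\alpha}\phi_*\Area$ converges to an atomic measure of intensity $cA\mu_h(dz)\,x^{-1-a}dx$, for some constant $c$. The total area is $k$ plus a sum of $2k$ independent sizes with law $(w_j)$, so $c=2c_w$.
\end{proof}

\begin{lem}\label{lem:replace}
In Proposition~\ref{prop:free}, replace the outgrowths at a bounded number of uniformly chosen edges of $S$, possibly the three marked ones, by arbitrary outgrowths. Move each normalization point arbitrarily within its cell. Then the mesh still tends to $0$, and the images of all cells move uniformly by $o(1)$, in probability.
\end{lem}

\begin{proof}
First normalize both surfaces at three further uniform edges of $S$. The limit positions of all the edges involved are almost surely distinct. The transition map between the two uniformizations is conformal and injective outside finitely many sets that shrink to points, and it fixes three points away from them. Such maps form a normal family. Each limit extends across the exceptional points to a M\"obius map with three fixed points, which is the identity.

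A small circle around an exceptional point is thus mapped close to itself, and everything it encloses stays inside its image. Returning to the required normalizations composes the two uniformizations with M\"obius maps that have the same limit.
\end{proof}

\section{Distribution of the area at fixed total size}
\label{sec:fixed}

We now prove Theorem~\ref{thm:main}. Take $N=n^a$. Let $F\ge0$ be a bounded continuous function of the four coordinates and the mesh, vanishing unless $k/N$ lies in a compact subset of $(0,\infty)$. In limits we write it as $F(A,h,\mu')$, the mesh being $0$.

It suffices to prove that $\liminf\mathbb E[F]$ is at least the claimed limit, for every such $F$. Since the limit law is a probability, this lower bound implies convergence.

\subsection{Multiply rooted maps}

Choose an additional uniform face, and let $\mathcal B_\varepsilon$ be the event that it lies in an outgrowth of $S$ of size at least $\varepsilon n$. Summing over the edge $e$ that carries this outgrowth gives
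\[
nZ_n^{(p)}\,\mathbb E[F;\mathcal B_\varepsilon]
=\sum_k\beta_k(2k-1)\cdots(2k-p+1)\;2k\;E_k\big[\,j\,w_j\,\one_{\{j\ge\varepsilon n\}}F\,\big].
\]
On the right, $Q$ has law $P_k$, the edge $e$ is uniform in $S$, and $j=n-|Q|+|\omega_e|$. The function $F$ is evaluated after replacing $\omega_e$ by a $\Pi$-outgrowth conditioned to have size $j$.

The size $|\omega_e|$ is tight, and $n^ajw_j$ is bounded for $j\ge\varepsilon n$. By Lemma~\ref{lem:replace}, the replacement adds an atom of mass $j/n+o(1)$ at $\phi(e)$ and has no other effect in the limit. Using Proposition~\ref{prop:free} with \eqref{eq:beta}--\eqref{eq:Z}, and then letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\mathbb E[F]\ge\frac1{C_p}\int_{T<1}d\mathbf M_p\;\frac{2c_wA}{(1-T)^a}\int\mu_h(dz)\,F\big(A,h,\mu'+(1-T)\delta_z\big).
\end{equation}

To identify the right side, write $1=\sum_ix_i/T$ and apply the Mecke formula to \eqref{eq:Poisson}. For measurable $\psi\ge0$,
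\[
\int d\mathbf M_p\,\psi(T)F=\int d\mathbf M_p\int_0^\infty dx\,\frac{2c_wA}{x^a}\,\frac{\psi(T+x)}{T+x}\int\mu_h(dz)\,F(A,h,\mu'+x\delta_z).
\]
Disintegrate both sides according to the total mass. By scaling, the resulting identity holds at every value of that mass. At the value $1$, it says that the right side of \eqref{eq:lower} is $\mathbf P_p[F]$. This proves (i).

\subsection{Maps with three uniform points}

At most one block has the three points in three distinct outgrowths. Indeed, any other block lies in one outgrowth of the first, and the complement of that outgrowth, which contains at least two of the points, lies in a single outgrowth of the other block.

The rooted maps of size $n$ with three marked faces have total weight $n^3M_{\uc}w_n$. Forgetting the root divides this by $2n$. When the block exists, root it at the edge whose outgrowth contains the first point. Then
\[
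\mathbb E[F;\text{the block exists}]=\frac{2\uc}{n^2M_{\uc}w_n}\sum_k\beta_k(2k-1)(2k-2)\,E_k\Big[\sum_{j_1,j_2,j_3}F\prod_{i=1}^3j_iw_{j_i}\Big].
\]
The inner sum runs over the sizes of three new outgrowths, placed at the three marked edges, that bring the total size to $n$. The function $F$ is evaluated after this replacement, with a uniform point of each new outgrowth as a normalization point.

Restrict to $j_i\ge\varepsilon n$, apply Proposition~\ref{prop:free} and Lemma~\ref{lem:replace}, and let $\varepsilon\to0$. The powers of $n$ cancel, and the lower limit is at least
\[
\frac{8\uc c_bc_w^2}{M_{\uc}}\int d\mathbf M_3\int_{x_1+x_2+x_3=1-T}\frac{dx_1\,dx_2}{(x_1x_2x_3)^a}\;F\big(A,h,\mu'+x_1\delta_0+x_2\delta_1+x_3\delta_\infty\big).
\]
Under $\mathbf M_3$, the mass $T$ is distributed as $C_3\,y^{-2/3}dy$, and given $T$ the triple $(A/T^a,h,\mu'/T)$ has law $\mathbf P_3$. So the last expression is a constant times the expectation of $F$ under the law claimed in (ii). The constant is
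\[
\frac{8\uc c_bc_w^2}{M_{\uc}}\;C_3\;\frac{\Gamma(1/3)^4}{\Gamma(4/3)}
=9\cdot\frac{2\sqrt3}{27\sqrt\pi}\cdot\frac{D^2}9\cdot\sqrt{\frac\pi D}\cdot3
=\frac{2\sqrt3}9\,D^{3/2}=1 .
\]
In particular the block exists with probability tending to one. This proves (ii) and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{rem}\label{rem:alpha}
Consider any model of \cite{DG2} with $1<\alpha<2$, for which the asymptotics \eqref{eq:beta}--\eqref{eq:Z} hold with its own constants. Suppose that the $2k$ attachment points of a block, three of them marked, are placed on the sphere by a rule depending only on the marked block. Suppose also that their empirical measure converges in law to $\mu_h$, with $\gamma=2/\sqrt\alpha$. Put the mass of each outgrowth at its attachment point. The analogue of Proposition~\ref{prop:free} for the measures is then the Poisson limit theorem, and Lemma~\ref{lem:replace} is not needed. So the proof of (i) gives convergence of the block size and of both measures to $\mathbf P_p$.

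Uniformizing the whole map would require in addition an analogue of Theorem~\ref{thm:stab}. Our proof of that theorem uses the encoding by labeled trees, and we leave its extension to other values of $\gamma$ open.
\end{rem}

\end{document}
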